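\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\cO}{\overline\Omega}
\newcommand{\bO}{\partial\Omega}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\pl}{\partial}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Sharp and Generic Large Time Convergence]{Sharp and Generic Large Time Convergence for Hamilton-Jacobi Equations with Nonlinear Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
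\keywords{Large-time behavior; Hamilton-Jacobi equations; Nonlinear boundary conditions; Nonconvex Hamiltonians; Aubry set}
\subjclass[2020]{35B40, 35F21, 35F31}

\begin{abstract}
We study coercive first-order Hamilton-Jacobi equations in a bounded domain with a nonlinear Neumann or dynamical boundary condition. Barles, Ishii and Mitake proved large time convergence when the boundary operator is convex and the Hamiltonian has a one-sided strict convexity property. We replace these two hypotheses by a weaker condition on sublevel sets, and for convex problems we give a necessary and sufficient condition. We then drop all structure conditions. In dimension one convergence always holds. In higher dimension it can fail even for $H=|p|^2$, but among the increasing reparametrizations of a given problem it fails for at most countably many germs, up to scaling. In particular, the Neumann problem converges for a generic nonconvex Hamiltonian.
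\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This article concerns the behavior as $t\to\infty$ of the viscosity solutions of
\[
{\rm (P)}\qquad
\begin{cases}
u_t+H(x,Du)=0&\text{in }\Om\times(0,\infty),\\
\beta u_t+B(x,Du)=0&\text{on }\bO\times(0,\infty),
\end{cases}
\]
with $u(\cdot,0)=u_0\in C(\cO)$. Here $\Om\subset\R^n$ is bounded, $H$ is coercive and $B$ increases in the outward normal direction. The value $\beta=0$ gives the Cauchy-Neumann problem and $\beta=1$ gives a dynamical boundary condition; we treat the two together. A function $w(x)-at$ solves (P) exactly when
\[
({\rm E}_a)\qquad
\begin{cases}
H(x,Dw)=a&\text{in }\Om,\\
B(x,Dw)=\beta a&\text{on }\bO.
\end{cases}
\]
This ergodic problem is solvable for a single value $a=c$, the additive eigenvalue. We call (P) \emph{convergent} if, for every $u_0\in C(\cO)$, the function $u(\cdot,t)+ct$ converges uniformly on $\cO$ as $t\to\infty$. The limit then solves (E$_c$).

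Barles, Ishii and Mitake \cite[Theorem 1.5]{BIM} proved that (P) is convergent if $B$ is convex in $p$ and $H$ satisfies one of two one-sided strict convexity conditions. We ask how much of this structure is needed, and obtain the following answers.

\smallskip
\noindent(i) It suffices that convex combinations of sublevel sets satisfy a strict inclusion along some sequence of levels tending to $c$. Convexity of $B$ is not required.

\noindent(ii) A convex problem fails to converge if and only if some static class of its Aubry set carries a circle-valued phase, a notion defined by two stationary inequalities.

\noindent(iii) If $n=1$, every problem (P) is convergent. If $n\ge2$, the convexity of $B$ cannot simply be deleted from the theorem of \cite{BIM}, even for $H=|p|^2$.

\noindent(iv) For arbitrary $H$ and $B$, normalized so that $c=0$, consider the problems with data $\Phi(H),\Phi(B)$, where $\Phi$ is an increasing homeomorphism of $\R$ fixing $0$. They are all convergent, except for at most countably many germs of $\Phi$ at $0$, up to positive multiples.

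\smallskip
For nonconvex problems with $n\ge2$ we do not obtain an explicit necessary and sufficient condition: (iv) counts the exceptions but does not identify them.

On manifolds without boundary, the first general convergence theorems are due to Namah and Roquejoffre \cite{NR} and Fathi \cite{F}; see also \cite{DS}, and \cite{CZ} for recent work on rates. Barles and Souganidis \cite{BS} introduced a PDE method which allows some nonconvex Hamiltonians, and showed that convergence can fail \cite{BS,BS2}. Linear oblique boundary conditions were treated by Ishii \cite{I} and by Barles and Mitake \cite{BM}. The weakest structure conditions known to us are those of \cite{BIM2}, in the periodic setting. For convex Hamiltonians independent of $x$, Panov \cite{P} showed that the decay of almost periodic solutions is governed by the nonlinearity of $H$ in resonant directions. Result (ii) is a counterpart of this for $x$-dependent problems.

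The PDE proofs in \cite{BS,BM,BIM,BIM2} establish an asymptotic monotonicity in time. We work instead with the limit orbits, which are almost periodic by the classical argument of Dafermos and Slemrod \cite{DaS}, and apply the maximum principle where their oscillation is largest. Comparing a solution with an affine combination of its time translates and of a subsolution, possibly strict in places, is an idea of \cite{BIM2}. Setting aside the equilibrium points goes back to \cite{NR,BS}. Our boundary test function is a variant of those in \cite{B,BIM}, and our conditions on $B$ are suggested by the effective boundary conditions of \cite{IM,G,FIM}.

Section \ref{s:pre} contains the assumptions and the statements. Result (i) is proved in Section \ref{s:suff}, result (ii) in Section \ref{s:conv}, and results (iii) and (iv) in Section \ref{s:gen}. The Appendix proves a technical lemma and the basic facts on (P) and (E$_a$).

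All sub- and supersolutions are continuous, and equations and boundary conditions are meant in the viscosity sense \cite{CIL}. The semidifferentials $D^\pm$, neighborhoods and boundaries are taken relative to $\cO$ or $\cO\times\R$. We write $\|\cdot\|$ for the supremum norm and $u(t)$ for $u(\cdot,t)$.

\section{Preliminaries and Main Results}\label{s:pre}

Our standing assumptions are the following.
\begin{itemize}
\item[(H0)] $\Om$ is a bounded domain with $C^1$ boundary and outer unit normal $\nu=\nu(x)$.
\item[(H1)] $H\in C(\cO\times\R^n)$, and $H(x,p)\to\infty$ as $|p|\to\infty$, uniformly in $x$.
\item[(H2)] $B\in C(\bO\times\R^n)$, and each map $s\mapsto B(x,p+s\nu)$ is an increasing bijection of $\R$.
\end{itemize}
They are weaker than (A0)--(A4) of \cite{BIM}, since neither Lipschitz continuity nor uniform obliqueness is required. The next proposition is proved in the Appendix.

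\begin{prop}[Basic Properties]\label{p:basic}
{\rm(i)} Let $u$ and $z$ be a subsolution and a supersolution of {\rm(P)} in $\cO\times I$, where $I$ is an open interval. Let $O\Subset\cO\times I$ be open and $\chi\in C^2$ satisfy $\chi'<0$. Then $u-z+\chi(t)$ attains its maximum over $\ol O$ on the boundary of $O$. In particular, $\max_{\cO}(u(t)-z(t))$ is nonincreasing in $t$.

{\rm(ii)} For each $u_0\in C(\cO)$, {\rm(P)} has a unique solution. It is Lipschitz continuous if $u_0\in C^1(\cO)$.

{\rm(iii)} There is a unique $c$ for which {\rm(E$_c$)} has a solution.
\end{prop}

Replacing $H$ by $H-c$ and $B$ by $B-\beta c$, we assume that $c=0$ unless otherwise stated. All solutions of (P) are then bounded. Put
\[
Z_a(x)=\{p: H(x,p)\le a\},\qquad
Z^\pl_a(x)=\{p\in Z_a(x): B(x,p)\le\beta a\},
\]
the second set being defined for $x\in\bO$. The set $K$ of \emph{equilibria} consists of the $x\in\Om$ with $Z_a(x)=\emptyset$ for all $a<0$ and the $x\in\bO$ with $Z^\pl_a(x)=\emptyset$ for all $a<0$.

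Fix a continuous $f\ge0$ on $\cO$ such that (E$_a$), with $-f(x)$ in place of $a$, has a subsolution $v_0$. The choice $f=0$ is always allowed. Our structure condition reads as follows.
\begin{itemize}
\item[(S)] For every compact $F\subset\cO\setminus K$ and every $\ep>0$ there are $k\ge1$, weights $\mu_0\in[0,\ep]$ and $\mu_1,\dots,\mu_k>0$ with sum $1$, and levels $\lam_1,\dots,\lam_k\in[-\ep,\ep]$ with the following properties, where $\lam_0=-f(x)$ and $\lam=\sum_{i\ge1}\mu_i\lam_i$.
\item[(S1)] If $x\in F$ and $p\in\sum_{i\ge0}\mu_iZ_{\lam_i}(x)$, then $H(x,p)<\lam$.
\item[(S2)] If $x\in F\cap\bO$, $p\in\sum_{i\ge0}\mu_iZ^\pl_{\lam_i}(x)$ and $s\ge0$, then $H(x,p-s\nu)<\lam$ or $B(x,p-s\nu)<\beta\lam$.
\end{itemize}
The term $i=0$ is omitted when $\mu_0=0$.

\begin{thm}[A Sufficient Condition]\label{t:suff}
If {\rm(S)} holds, then {\rm(P)} is convergent.
\end{thm}

For $x\in\bO$, define the effective boundary Hamiltonian
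\[
A(x,p)=\min\{a: Z^\pl_a(x)\cap(p+\R\nu)\ne\emptyset\}.
\]
We call (P) \emph{convex} if $H$ and $A$ are convex in $p$. This holds if $H$ and $B$ are convex in $p$, since $\{(q,a):q\in Z_a^\pl(x)\}$ is then convex. If $H(x,\cdot)$ is convex and $H(x,p),A(x,p)<b$, then
\begin{equation}\label{e:obs}
H(x,p-s\nu)<b\quad\text{or}\quad B(x,p-s\nu)<\beta b\qquad\text{for every }s\ge0.
\end{equation}
Indeed, the line $p+\R\nu$ contains a point $q\in Z_a^\pl(x)$ with $a<b$. Either $p-s\nu$ lies in $[q,p]$, and the first inequality holds, or it equals $q-s'\nu$ with $s'>0$, and the second holds.

Let $\cS$ be the set of subsolutions of (E$_0$). Following \cite{FS}, the \emph{Aubry set} $\cA$ consists of the points $y\in\cO$ near which no $w\in\cS$ is a subsolution of (E$_a$) with $a<0$. The \emph{static class} of $y\in\cA$ is the compact set
\[
[y]=\{x\in\cO: w(x)-w(y)\text{ is the same for all }w\in\cS\}.
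\]
We say that $[y]$ \emph{carries a phase} if there are $T,\eta>0$, an open set $N\supset[y]$, and continuous maps $v:N\to\R$ and $\theta:N\to\R/T\Z$ such that, for every local lift of $\theta$,
\begin{equation}\label{e:phase}
v+\eta\theta\ \text{ is a subsolution of (E$_\eta$)},\qquad
v-\eta\theta\ \text{ is a subsolution of (E$_{-\eta}$)}.
\end{equation}

\begin{thm}[The Convex Case]\label{t:conv}
A convex problem {\rm(P)} is convergent if and only if no static class carries a phase.
\end{thm}

The remaining results need no structure condition.

\begin{thm}[The Role of the Dimension]\label{t:dim}
{\rm(i)} If $n=1$, then {\rm(P)} is convergent.

{\rm(ii)} Let $n\ge2$, let $\Om$ be the unit ball and let $H=|p|^2$ (before normalization). For each $\beta\in\{0,1\}$ there is a smooth $B$, concave and globally Lipschitz continuous in $p$, with $B(x,p+s\nu)=B(x,p)+s$, for which {\rm(P)} is not convergent.
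\end{thm}

Let $\mathcal F$ be the set of increasing homeomorphisms $\Phi$ of $\R$ with $\Phi(0)=0$. Write $\Phi_1\sim\Phi_2$ if $\Phi_2=\gamma\Phi_1$ near $0$ for some constant $\gamma>0$. Let (P$_\Phi$) be problem (P) with data $\Phi(H),\Phi(B)$. It satisfies (H1) and (H2) and has the same stationary solutions as (P). If $\beta=0$, its boundary condition is that of (P).

\begin{thm}[Countably Many Exceptions]\label{t:count}
Whether {\rm(P$_\Phi$)} is convergent depends only on the class of $\Phi$ in $\mathcal F/\!\sim$. It is convergent for all but at most countably many classes.
\end{thm}

For example, $\Phi(r)=r+\kappa r^3$ gives a convergent problem for all $\kappa\ge0$ outside a countable set. Let $C^m_b$ be the Banach space of functions on $\cO\times\R^n$ with bounded continuous derivatives of orders $0,\dots,m$.

\begin{cor}[Generic Convergence]\label{c:gen}
Let $\beta=0$ and $m\ge0$, let $B$ satisfy {\rm(H2)} and let $H_0\in C^m$ satisfy {\rm(H1)}. The set of $h\in C_b^m$ for which {\rm(P)} with $H=H_0+h$ is convergent is a dense $G_\delta$.
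\end{cor}

\begin{rem}\label{r:main}
(i) If $B(x,\cdot)$ is convex, then (S1) implies (S2) at $x$. Indeed $B(x,p)\le\beta\lam$, so the second inequality in (S2) holds for $s>0$. Conditions (A6)$_\pm$ of \cite{BIM} give (S1) with $f=0$, $\mu_1=\mu_2=1/2$, $\lam_2=0$ and any small $\lam_1$ of sign $\pm$. The weaker conditions (A6)$_\pm$ of \cite{BIM2} require, for small $\eta>0$ and $\vartheta>1$ near $1$, that $H(x,p)\le0$ and $H(x,q)\ge\pm\eta$ imply $H(x,p+\vartheta(q-p))\ge\pm\vartheta\eta+\psi$ with some $\psi>0$. They give (S1) with $k=1$, $\mu_1=1/\vartheta$ and $\lam_1=\pm\vartheta\eta$.

(ii) Let (P) be convex. Suppose that, at each $x\notin K$ with $f(x)=0$, neither $H(x,\cdot)$ nor $A(x,\cdot)$ is affine on a segment on which it changes sign. Take $\mu_0=\ep<1$, $\mu_1=\mu_2$ and $\lam_2=-\lam_1=\ep$. Convexity gives $H(x,p)<0$ in (S1) and $A(x,p)<0$ in (S2), so (S) holds by \eqref{e:obs}. If $B$ is convex, the hypothesis on $A$ is unnecessary by (i). Condition (A7) of \cite{BIM} excludes such segments for $H$. Thus Theorem \ref{t:suff} contains both cases of \cite[Theorem 1.5]{BIM}. It also covers Hamiltonians such as $\max\{H_0,2H_0\}$, with $H_0$ convex and normalized, which may be affine on both sides of the level $0$.

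(iii) Let $\beta=0$, let $H$ be a nondecreasing function of $|p|$, and let $B=p\cdot\nu-\kappa(x)\sqrt{1+|p|^2}$ with $|\kappa|<1$ be the capillarity operator. Then (S1) implies (S2). Where $\kappa\le0$ this follows from (i). Where $\kappa>0$, $B$ is not convex, but $B(x,p-s\nu)\ge0$ forces $|p-s\nu|\le|p|$.

(iv) With the boundary clauses deleted, Theorems \ref{t:suff}, \ref{t:conv} and \ref{t:count}, Corollary \ref{c:gen} and their proofs apply to the periodic problem.
\end{rem}

\section{Asymptotic Behavior I: a sufficient condition}\label{s:suff}

\subsection{Contact points}

A continuous function defined near $x_0\in\cO$ has \emph{level at most $a$ at $x_0$} if, for each $\ep>0$, it is a subsolution of (E$_{a+\ep}$) near $x_0$. It is then Lipschitz continuous near $x_0$, by (H0) and (H1). It has \emph{level at least $b$ at $x_0$} if, for each $\ep>0$, it is a supersolution of (E$_{b-\ep}$) near $x_0$. The following lemma is proved in the Appendix.

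\begin{lem}[Contact Lemma]\label{l:contact}
Let $w_1,\dots,w_k$ have levels at most $a_1,\dots,a_k$ at $x_0$, and let $z$ have level at least $b$ at $x_0$. Let $\mu_i>0$ have sum $1$, and suppose that $\sum\mu_iw_i-z$ has a local maximum at $x_0$. Then one of the following holds.
\begin{itemize}
\item[(a)] $H(x_0,p)\ge b$ for some $p\in\sum\mu_iZ_{a_i}(x_0)$.
\item[(b)] $x_0\in\bO$, and there are $p\in\sum\mu_iZ^\pl_{a_i}(x_0)$ and $s\ge0$ with $H(x_0,p-s\nu)\ge b$ and $B(x_0,p-s\nu)\ge\beta b$.
\end{itemize}
If $k=1$, then $b\le a_1$. Moreover, if some function has level at most $a$ at $x_0$, then $Z_a(x_0)\ne\emptyset$, and $Z_a^\pl(x_0)\ne\emptyset$ when $x_0\in\bO$.
\end{lem}

The next lemma removes time variables.

\begin{lem}\label{l:freeze}
Let $\chi\in C^1(\R)$. If $u$ is a subsolution of {\rm(P)} and $u(x_0,\cdot)+\chi$ has a local maximum at $t_0$, then for small $\delta>0$ the function
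\[
w(x)=\max_{|t-t_0|\le\delta}\{u(x,t)+\chi(t)-(t-t_0)^2\}
\]
has level at most $\chi'(t_0)$ at $x_0$. If $u$ is a supersolution and $u(x_0,\cdot)+\chi$ has a local minimum at $t_0$, then $\min_{|t-t_0|\le\delta}\{u(x,t)+\chi(t)+(t-t_0)^2\}$ has level at least $\chi'(t_0)$ at $x_0$.
\end{lem}

\begin{proof}
At $x_0$ the only maximizer is $t_0$, so maximizers $t(x)$ tend to $t_0$ as $x\to x_0$. For $x$ near $x_0$ and $p\in D^+w(x)$, we have
\[
\big(p,\,-\chi'(t(x))+2(t(x)-t_0)\big)\in D^+u(x,t(x)).
\]
This gives the first assertion, and the second is symmetric.
\end{proof}

\begin{lem}\label{l:two}
Let $u$ be a subsolution of {\rm(P$_{\Phi_1}$)}, $z$ a supersolution of {\rm(P$_{\Phi_2}$)}, and $\phi$ a $C^2$ function. At a local maximum point of $u(x,s)-z(x,t)+\phi(s,t)$ we have
\[
\Phi_2^{-1}(-\phi_t)\le\Phi_1^{-1}(\phi_s).
\]
\end{lem}

\begin{proof}
Replace $\phi$ by its affine part at the point minus a large multiple of the squared distance to it. We may thus assume that $\phi(s,t)=\chi_1(s)-\chi_2(t)$. Since $\Phi(\beta a)=\beta\Phi(a)$, the level $\Phi(a)$ for the data $\Phi(H),\Phi(B)$ is the level $a$ for $H,B$. Lemma \ref{l:freeze} therefore gives functions of level at most $\Phi_1^{-1}(\phi_s)$ and at least $\Phi_2^{-1}(-\phi_t)$ whose difference has a local maximum. Apply Lemma \ref{l:contact} with $k=1$.
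\end{proof}

\subsection{Waves}

A \emph{wave} is a Lipschitz continuous solution $U$ of (P) on $\cO\times\R$ such that $t\mapsto U(t)\in C(\cO)$ is almost periodic and not constant. Almost periodicity means that every sequence of time translates has a subsequence converging uniformly on $\cO\times\R$; see \cite{LZ} for the standard properties of such functions. The quantity
\[
\rho(\sigma)=\max_{\cO}\big(U(t+\sigma)-U(t)\big)
\]
is nonincreasing and almost periodic in $t$, hence independent of $t$. The \emph{amplitude} of $U$ is
\[
\Delta=\sup\rho=\max_{x\in\cO}\,\osc U(x,\cdot)>0.
\]
The function $\rho$ is almost periodic and $\rho(0)=0$, so it comes arbitrarily close to $0$ and to $\Delta$ for arbitrarily large $\sigma$. A uniform limit of time translates of $U$ is a wave with the same $\rho$ and the same oscillation at each $x$. We shall also use the following fact. If $g$ is almost periodic and not constant, then
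\begin{equation}\label{e:bump}
\max_{[a,b]}g>\max\{g(a),g(b)\}\quad\text{for some interval }[a,b].
\end{equation}

\begin{lem}\label{l:wave}
Problem {\rm(P)} is convergent if and only if it has no wave.
\end{lem}

\begin{proof}
A wave does not converge. Conversely, suppose there is no wave. By Proposition \ref{p:basic}(i) it suffices to treat $u_0\in C^1(\cO)$, for which $u$ is bounded and Lipschitz continuous. Choose $t_j\to\infty$ with $T_j=t_{j+1}-t_j\to\infty$ such that $u(\cdot,\cdot+t_j)$ converges locally uniformly to a solution $U$ on $\cO\times\R$. For fixed $t$, comparison gives
\[
\|U(t+T_j)-U(t)\|\le\|U(t)-u(t+t_j)\|+\|u(t+t_{j+1})-U(t)\|\to0.
\]
Hence the nonincreasing function $t\mapsto\|U(t+a)-U(t+b)\|$ is constant, for all $a,b$. The set $\{U(a):a\in\R\}$ is relatively compact, so $U$ is almost periodic. As there is no wave, $U$ is independent of $t$. Then $\|u(t)-U\|$ is nonincreasing and tends to $0$ along $t_j$.
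\end{proof}

\subsection{Proof of Theorem \ref{t:suff}}

Suppose that $U$ is a wave, and let $F$ be the compact set where $\osc U(x,\cdot)\ge\Delta/2$. If $x\in F$, then by \eqref{e:bump} the function $U(x,t)-\eta t$ has a local maximum in $t$ for small $\eta>0$. Lemmas \ref{l:freeze} and \ref{l:contact} then show that $x\notin K$.

Choose $0<\sigma<T$ with $\rho(\sigma)>7\Delta/8$ and $\rho(T)<\Delta/8$. Then choose $\ep>0$ with
\[
\ep\,(T+\Delta+\|v_0\|+\|U\|)\le\Delta/16,
\]
and take the weights and levels given by (S) for $F$ and $\ep$. On $\cO\times\R\times[0,T]^k$ consider
\[
J(x,t,s)=\mu_0\{v_0(x)-U(x,t)\}+\sum_{i=1}^k\mu_i\{U(x,t+s_i)-U(x,t)+\lam_is_i\}.
\]
After replacing $U$ by a uniform limit of time translates, we may assume that $J$ attains its supremum at a point $(x_0,t_0,\bar s)$. Put
\[
m(x,t)=\max_{0\le s\le T}\{U(x,t+s)-U(x,t)\}\in[0,\Delta].
\]
Then $|\max_sJ-m|\le\Delta/16$ and $\sup m>7\Delta/8$. Hence $m(x_0,t_0)>3\Delta/4$, and in particular $x_0\in F$.

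Each $\bar s_i$ maximizes $U(x_0,t_0+s)-U(x_0,t_0)+\lam_is$ over $[0,T]$. This maximum exceeds $11\Delta/16$, while the values at $0$ and $T$ are at most $3\Delta/16$. Thus $0<\bar s_i<T$. In the independent variables $x$, $t$ and $t_i=t+s_i$, the function
\[
J=\mu_0v_0(x)+\sum_{i=1}^k\mu_i\{U(x,t_i)+\lam_it_i\}-\{U(x,t)+\lam t\}
\]
therefore has an unconstrained local maximum. Apply Lemma \ref{l:freeze} in each time variable. We obtain functions $w_i$ of level at most $\lam_i$ and $z$ of level at least $\lam$ at $x_0$ such that $\mu_0v_0+\sum\mu_iw_i-z$ has a local maximum at $x_0$. Also, $v_0$ has level at most $-f(x_0)$ at $x_0$. Alternative (a) of Lemma \ref{l:contact} contradicts (S1), and alternative (b) contradicts (S2). So there is no wave. \qed

\section{Asymptotic Behavior II: the convex case}\label{s:conv}

In this section (P) is convex.

\begin{lem}\label{l:convex}
{\rm(i)} If $w_i$ has level at most $a_i$ at $x_0$, then a convex combination $\sum\mu_iw_i$ has level at most $a=\sum\mu_ia_i$ at $x_0$.

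{\rm(ii)} Convex combinations of subsolutions of {\rm(P)} are subsolutions.
\end{lem}

\begin{proof}
(i) Let $\phi\in C^1$ and let $\sum\mu_iw_i-\phi$ have a local maximum at $x_0$. If $D\phi(x_0)$ violated the subsolution inequality for (E$_a$), then $\phi$ would have level at least $b$ at $x_0$ for some $b>a$. But alternative (a) of Lemma \ref{l:contact} is excluded by the convexity of $H$, and alternative (b) by the convexity of $H$ and $A$ together with \eqref{e:obs}. So the inequality holds at $x_0$. The same argument at nearby points, with $a_i+\ep$ in place of $a_i$, proves (i).

(ii) Let $\sum\mu_iu_i-\phi$ have a strict local maximum at $(x_0,t_0)$. The function
\[
\sum\mu_i\{u_i(x,t_i)-(t_i-t)^2/\ep\}-\phi(x,t)
\]
has local maximum points which tend to $(x_0,t_0,\dots,t_0)$ as $\ep\to0$. At such a point the numbers $a_i=-2(t_i-t)/\ep$ satisfy $\sum\mu_ia_i=-\phi_t$. By Lemma \ref{l:freeze} and (i), $\phi$ satisfies the subsolution inequality for (P) at $(x,t)$. Let $\ep\to0$.
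\end{proof}

By stability, the lemma extends to averages of time translates and to uniformly convergent convex series.

\begin{proof}[Proof of Theorem \ref{t:conv}]
Suppose first that (P) is not convergent, and let $U$ be a wave.

\emph{Step 1: $U$ oscillates at a point of $\cA$.} The function $\ol v=\sup_tU$ belongs to $\cS$, and $\ul v=\inf_tU$ is a supersolution of (E$_0$). Suppose that the compact set where $\ol v-\ul v$ attains its maximum $\Delta$ misses $\cA$. By a finite covering and Lemma \ref{l:convex}, some $\psi\in\cS$ has negative level at every point of a neighborhood of this set. For small $\alpha>0$, the function $(1-\alpha)\ol v+\alpha\psi-\ul v$ attains its maximum in that neighborhood. This contradicts Lemmas \ref{l:convex} and \ref{l:contact}. Hence $U(y,\cdot)$ is not constant for some $y\in\cA$.

\emph{Step 2: construction of a phase.} Let $\bar U(x)$ and $\hat U(x)$ be the mean values of $U(x,s)$ and $U(x,s)e^{-i\omega s}$, where $\omega>0$ is chosen so that $\hat U(y)\ne0$. Put $T=2\pi/\omega$. By Lemma \ref{l:convex},
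\[
W(x,t)=\lim_{j\to\infty}\frac1{jT}\int_0^{jT}(1+\cos\omega s)\,U(x,t+s)\,ds
=\bar U(x)+\operatorname{Re}\big(\hat U(x)e^{i\omega t}\big)
\]
is a subsolution of (P). Both $\bar U$ and $\bar U+|\hat U|=\max_tW$ belong to $\cS$, so $|\hat U|$ is constant on $[y]$. Thus $N=\{|\hat U|>|\hat U(y)|/2\}$ contains $[y]$.

On $N$ write $\hat U=|\hat U|e^{-i\omega\theta}$ with $\theta:N\to\R/T\Z$, so that $W=\bar U+|\hat U|\cos\omega(t-\theta)$. Put $\eta=\omega|\hat U(y)|/2$ and
\[
v=\bar U+\max_{|s|\le T/4}\{|\hat U|\cos\omega s+\eta s\}.
\]
For a local lift of $\theta$ we have
\[
v(x)\pm\eta\theta(x)=\max_{|t-\theta(x)|\le T/4}\{W(x,t)\pm\eta t\}.
\]
The maximum is attained at an interior point $t$, because $\eta<\omega|\hat U|$ on $N$. Hence $p\in D^+(v\pm\eta\theta)(x)$ implies $(p,\mp\eta)\in D^+W(x,t)$. This proves \eqref{e:phase}.

\smallskip
Conversely, suppose that $y\in\cA$ and that $[y]$ carries a phase.

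\emph{Step 3: a local periodic subsolution.} By \eqref{e:phase}, $\theta$ is locally Lipschitz continuous. By Lemma \ref{l:convex}, $v+\lam(\theta-t)$ is locally a subsolution of (P) for $|\lam|\le\eta$. Put
\[
V(x,t)=v(x)+\frac{\eta T}{2\pi}\sin\frac{2\pi(\theta(x)-t)}T .
\]
At each point, $V$ agrees to first order with one of the functions $v+\lam(\theta-t)$, up to a constant, and so has the same superdifferential. Thus $V$ is a $T$-periodic subsolution in $N\times\R$.

\emph{Step 4: gluing.} Let $(w_j)_{j\ge1}$ be dense in the compact set $\{w\in\cS:w(y)=0\}$. The functions $d=\sup_jw_j$ and $\psi=\sum2^{-j}w_j$ belong to $\cS$, vanish at $y$, and satisfy $d>\psi$ outside $[y]$. Choose an open set $N'$ with $[y]\subset N'\Subset N$, and $\kappa>0$ with $d-\psi\ge2\kappa$ on the boundary of $N'$. For small $\alpha>0$, the subsolution $V_\alpha=(1-\alpha)\psi+\alpha V$ satisfies $|V_\alpha-\psi|<\kappa$ on $\ol{N'}\times\R$. Define
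\[
W=\max\{V_\alpha,d-\kappa\}\ \text{ in }N'\times\R,\qquad W=d-\kappa\ \text{ elsewhere}.
\]
We have $V_\alpha<d-\kappa$ near the boundary of $N'$, and $V_\alpha>d-\kappa$ near $y$. So $W$ is a $T$-periodic subsolution on $\cO\times\R$ and $W(y,\cdot)$ is not constant. Shifting time, we assume that $W(y,0)<\max W(y,\cdot)$.

\emph{Step 5: failure of convergence.} Let $u$ be the solution with $u(0)=W(0)$, so that $u\ge W$. Suppose that $u(y,t)$ converges. Its limit is at least $\max W(y,\cdot)$. Hence, for a large multiple $L$ of $T$, the function $g=(u(L)-u(0))/L$ satisfies $g\ge0$ and $g(y)>0$. The average
\[
\tilde u(x,t)=\frac1L\int_0^Lu(x,t+s)\,ds
\]
is a subsolution of (P), and $\tilde u_t$ is continuous. So $\tilde u(t)$ is a subsolution of (E$_a$) with $-\tilde u_t(x,t)$ in place of $a$. Letting $t\to0$, we find that $\tilde u(0)$ is a subsolution with $-g(x)$ in place of $a$. Thus $\tilde u(0)\in\cS$ has negative level at $y$, which contradicts $y\in\cA$.
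\end{proof}

\begin{rem}
A phase is never topologically trivial on $[y]$. Otherwise $\theta$ would lift to a neighborhood of $[y]$, and Step 4 with $v-\eta\theta$ in place of $V$ would give an element of $\cS$ with negative level at $y$. Hence a convex problem is convergent, without any strict convexity, if every continuous circle-valued map on each static class has a real lift.
\end{rem}

\section{Asymptotic Behavior III: no structure condition}\label{s:gen}

\subsection{Dimension one}

We use the chord theorem of L\'evy and Hopf \cite{L,Ho}: \emph{if a compact connected subset of $\R^2$ contains two points with difference $\xi$, then for every integer $j\ge1$ it contains two points with difference $\xi/j$.}

\begin{proof}[Proof of Theorem \ref{t:dim}{\rm(i)}]
Suppose that $U$ is a wave with Lipschitz constant $L$. Choose $\sigma>0$ with $\rho(\sigma)>2\Delta/3$, and put $w(x,t)=U(x,t+\sigma)-U(x,t)$. Let $O$ be a component of the nonempty open set $\{w>2\Delta/3\}$. If $O$ were bounded, then $w=2\Delta/3$ on its boundary, and $w-\delta t$ would violate Proposition \ref{p:basic}(i) for small $\delta>0$. So $O$ is unbounded.

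For each $j$, therefore, $O$ contains an arc whose endpoints differ by $j\sigma$ in time. They differ by at most $|\Om|$ in space. By the chord theorem, $O$ contains points $(x,t)$ and $(x',t+\sigma)$ with $|x-x'|\le|\Om|/j$. Then
\[
\Delta\ge U(x',t+2\sigma)-U(x',t)=w(x',t+\sigma)+w(x',t)>\frac{4\Delta}3-\frac{2L|\Om|}j,
\]
which is false for large $j$.
\end{proof}

\subsection{A counterexample}

\begin{proof}[Proof of Theorem \ref{t:dim}{\rm(ii)}]
Let $X(x)=(-x_2,x_1,0,\dots,0)$ and $R(x)=(1+|X|^2/4)^{1/2}$. For $|x|=1$, write $p_\tau=p-(p\cdot x)x$. Choose a smooth, even, concave function $\psi$ on $\R$ with bounded derivative and $\psi(r)=\sqrt{1-r^2}$ for $|r|\le3/4$. Define
\[
G(x,p)=R\,\psi\Big(\frac{|p_\tau-X/2|}R\Big),\qquad
B(x,p)=p\cdot x+G(x,p)+\beta(1+X\cdot p).
\]
This $B$ has the stated regularity, concavity and obliqueness. If $|p_\tau|\le1/4$, then $G>1/4$ and $G^2=1+X\cdot p-|p_\tau|^2$. Put
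\[
\ul u=-t+\tfrac14(x_1\cos t+x_2\sin t),\qquad \ol u=\ul u+2(1-|x|).
\]
Note that $\ul u_t=\ol u_t=-1-X\cdot D\ul u$. In $\Om$ we have
\[
\ul u_t+|D\ul u|^2\le-\tfrac34+\tfrac1{16}<0,\qquad
\ol u_t+|D\ol u|^2\ge-\tfrac54+\tfrac{49}{16}>0\quad(x\ne0),
\]
and $D^-\ol u$ is empty at $x=0$.

At a boundary point, every $(q,a)$ in $D^+\ul u$ or $D^-\ol u$ satisfies $a=\ul u_t$ and $q_\tau=(D\ul u)_\tau$. Hence
\[
a+|q|^2=(q\cdot x)^2-G(x,q)^2,\qquad \beta a+B(x,q)=q\cdot x+G(x,q).
\]
If the second quantity is negative, the first is positive, so $\ol u$ is a supersolution. For $(q,a)\in D^+\ul u$ we also have $q\cdot x\le1/4<G$. If the second quantity is then positive, the first is negative, so $\ul u$ is a subsolution.

The solution with $u_0=x_1/4$ lies between $\ul u$ and $\ol u$. Therefore $c=1$ and $u+t=\frac14(x_1\cos t+x_2\sin t)$ on $\bO$, which does not converge.
\end{proof}

In this example $A(x,p)=1+X\cdot p$ for small $p$. The obstruction is thus an affine piece of $A$ crossing the level $c$; compare Remark \ref{r:main}(ii).

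\subsection{Reparametrizations}

We first show that convergence depends only on the data near the critical level. Write $[r]_\eta=\max\{-\eta,\min\{r,\eta\}\}$.

\begin{prop}[Locality]\label{p:local}
Let $\tilde H,\tilde B$ satisfy {\rm(H1)} and {\rm(H2)}, with $[\tilde H]_\eta=[H]_\eta$ and $[\tilde B]_\eta=[B]_\eta$ for some $\eta>0$. Then the problem with data $\tilde H,\tilde B$ is convergent if and only if {\rm(P)} is.
\end{prop}

\begin{proof}
Both problems have eigenvalue $0$. By symmetry it suffices to treat the case where (P) has a wave $U$. Put $\alpha=\eta/2$ and $C=\sup_\sigma\{\rho(\sigma)-\alpha|\sigma|\}$. Since $\rho$ is continuous, $\rho(0)=0$ and $\rho\le\Delta$, we have $C<\Delta$. The functions
\[
\ul w(x,t)=\sup_s\{U(x,t+s)-\alpha|s|\}-C,\qquad
\ol w(x,t)=\inf_s\{U(x,t+s)+\alpha|s|\}
\]
are a subsolution and a supersolution of (P), and $\ul w\le\ol w$ by the definition of $C$. They are $\alpha$-Lipschitz in $t$, so their viscosity inequalities involve only $[H]_\eta$ and $[B]_\eta$. Hence they are also a subsolution and a supersolution for $\tilde H,\tilde B$.

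The solution $\tilde u$ of the latter problem with $\tilde u(0)=\ul w(0)$ therefore satisfies $U-C\le\ul w\le\tilde u\le\ol w\le U$. If it converged, almost periodicity would give $\sup_tU-C\le\inf_tU$ on $\cO$, that is, $\Delta\le C$.
\end{proof}

Next, waves of inequivalent reparametrizations stay apart.

\begin{prop}[Separation]\label{p:sep}
For $j=1,2$, let $U_j$ be a wave of {\rm(P$_{\Phi_j}$)} with amplitude $\Delta_j$. If $2\|U_1(0)-U_2(0)\|<\min\{\Delta_1,\Delta_2\}$, then $\Phi_1\sim\Phi_2$.
\end{prop}

\begin{proof}
Put $\Psi=\Phi_2\circ\Phi_1^{-1}$. The main claim is the following. If $\gamma\in[0,\infty)$ satisfies
\begin{equation}\label{e:gamma}
\liminf_{\ep\downarrow0}\frac{\Psi(\ep a)}\ep\le\gamma a\quad\text{for all }a\in\R,
\end{equation}
then $\Psi(\lam)\ge\gamma\lam$ for all $\lam$ near $0$.

To prove it, set
\[
r(s,t)=\max_{\cO}(U_1(s)-U_2(t)),\qquad m=\sup r,\qquad R(\sigma)=\sup_tr(\gamma t+\sigma,t).
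\]
By Lemma \ref{l:two}, for $\phi\in C^2$,
\begin{equation}\label{e:r}
-\phi_t\le\Psi(\phi_s)\quad\text{at every local maximum point of }r+\phi.
\end{equation}
The hypothesis gives $m\ge\Delta_1-\|U_1(0)-U_2(0)\|>r(0,0)$.

\emph{Step 1: $R(0)<m$.} Suppose not, and choose $t_j$ with $r(\gamma t_j,t_j)\to m$. Pass to uniform limits of $U_1(\cdot,\cdot+\gamma t_j)$ and $U_2(\cdot,\cdot+t_j)$. The corresponding function $\tilde r$ satisfies \eqref{e:r} and $\tilde r(0,0)=\sup\tilde r=m$. The almost periodic function $\tilde r(\gamma t,t)$ has the same infimum as $r(\gamma t,t)$, which is less than $m$. So there are $t_0<0$ and $\delta>0$ such that the closed set $M=\{\tilde r=m\}$ contains no point $(s,t_0)$ with $|s-\gamma t_0|\le\delta$.

Maximize
\[
\phi(s,t)=-\frac{2(s-\gamma t)^2}{\delta^2}-\frac1{1-t}
\]
over the part of $M$ where $t_0\le t<1$ and $|s-\gamma t|\le\delta$. We have $\phi(0,0)=-1$, while $\phi<-2$ where $|s-\gamma t|=\delta$ and $\phi\to-\infty$ as $t\to1$. The maximum is thus attained at a point $\xi$ interior to this region, where $\phi_t+\gamma\phi_s<0$.

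Subtracting from $\phi$ the squared distance to $\xi$, we make the maximum strict without changing $D\phi(\xi)$. Then $\tilde r+\ep\phi$ has local maximum points tending to $\xi$ as $\ep\downarrow0$. For any $a>\phi_s(\xi)$, \eqref{e:r} and the monotonicity of $\Psi$ give
\[
-\phi_t(\xi)+o(1)\le\Psi(\ep a)/\ep.
\]
By \eqref{e:gamma}, $-\phi_t(\xi)\le\gamma a$. Letting $a\downarrow\phi_s(\xi)$ gives $\phi_t+\gamma\phi_s\ge0$ at $\xi$, a contradiction.

\emph{Step 2: proof of the claim.} The function $R$ is almost periodic and $\sup R=m>R(0)$. Take $[a,b]$ as in \eqref{e:bump} for $R$. For small $|\lam|$, the maximum of $R(\sigma)+\lam\sigma$ over $[a,b]$ still exceeds the values at the endpoints. Hence, for small $\alpha>0$, the function
\[
r(s,t)+\lam(s-\gamma t)-\alpha\sqrt{1+t^2}
\]
attains its maximum over the strip $a\le s-\gamma t\le b$ at an interior point. By \eqref{e:r}, $\gamma\lam-\alpha\le\Psi(\lam)$. Letting $\alpha\to0$ proves the claim.

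\emph{Step 3: conclusion.} Let
\[
\gamma_+=\liminf_{\lam\downarrow0}\frac{\Psi(\lam)}\lam,\qquad
\gamma_-=\limsup_{\lam\uparrow0}\frac{\Psi(\lam)}\lam,
\]
both in $[0,\infty]$. Condition \eqref{e:gamma} means $\gamma_+\le\gamma\le\gamma_-$. If no finite $\gamma$ satisfies it, then $\gamma_+>\gamma_-$ or $\gamma_+=\infty$. The corresponding numbers for $\Psi^{-1}$ are at most $1/\gamma_+$ and at least $1/\gamma_-$, so $\Psi^{-1}$ then satisfies \eqref{e:gamma} with $\gamma=1/\gamma_+$.

Exchanging the indices if necessary, we may thus assume \eqref{e:gamma}. By the claim, $\Psi(\lam)\ge\gamma\lam$ near $0$. Taking $\lam<0$ shows that $\gamma>0$. Hence $\Psi^{-1}(\lam)\le\lam/\gamma$ near $0$, so $\Psi^{-1}$ satisfies \eqref{e:gamma} with $1/\gamma$. The claim with the indices exchanged gives $\Psi^{-1}(\lam)\ge\lam/\gamma$ near $0$. Therefore $\Phi_2=\gamma\Phi_1$ near $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:count}]
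Multiplying $\Phi$ by a positive constant rescales time, so the first assertion follows from Proposition \ref{p:local}. For each class which is not convergent, choose a representative and a wave. By Proposition \ref{p:sep}, those of the chosen waves with amplitude greater than $1/j$ have initial values at mutual distance at least $1/(2j)$. As $C(\cO)$ is separable, there are at most countably many of them for each $j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:gen}]
Let $H=H_0+h$ have eigenvalue $c$, and take $\varphi\in C_c^\infty(\R)$ with $\varphi(r)=r^2$ near $0$. For small $\kappa$, the maps $r+\kappa\varphi(r)$ are pairwise inequivalent elements of $\mathcal F$. By Theorem \ref{t:count}, the Hamiltonian $H+\kappa\varphi(H-c)$ gives a convergent problem for all but countably many such $\kappa$. The function $\varphi(H-c)$ has compact support, so it belongs to $C_b^m$. This proves density.

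For $u_0\in C^1(\cO)$ put
\[
e(h,u_0,t)=\max_{0\le s\le1}\|u(t+s)+cs-u(t)\|.
\]
This is nonincreasing in $t$. By the proof of Lemma \ref{l:wave}, $u+ct$ converges if and only if $\inf_te=0$. Since $\beta=0$, comparison shows that changing $h$ to $h'$ changes $u(t)$ by at most $t\|h-h'\|$ and $c$ by at most $\|h-h'\|$. So $e$ is continuous in $h$. The set in question is the intersection of the open sets $\{h:\inf_te<1/j\}$, over $j\in\N$ and over a countable family of $C^1$ data dense in $C(\cO)$.
\end{proof}

\section{Appendix}

\subsection{Proof of the contact lemma}

We treat $x_0\in\bO$. For an interior point, use Step 1 below with $g_i=0$ and ignore the boundary cases. A $C^1$ change of variables acts linearly on $p$ and preserves the oriented normal direction. So we may assume that $x_0=0$, $\nu=e_n$ and $\cO=\{x_n\le0\}$ near $0$. Write $p=(p',p_n)$, and let $L$ be a Lipschitz constant of the $w_i$ near $0$.

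\emph{Step 1: splitting the gradient.} Fix $\eta\in(0,1)$. Choose a closed half-ball $Q$ centered at $0$, of radius less than $\eta$, on which $w_i$ is a subsolution of (E$_{a_i+\eta}$), $z$ is a supersolution of (E$_{b-\eta}$), and $\sum\mu_iw_i-z$ is largest at $0$.

By (H2), the equation $B(0,p',g)=\beta a_i+3\eta/2$ defines $g$ as a continuous function of $p'$. Approximating it, we find $g_i\in C_c^\infty(\R^{n-1})$, a constant if $n=1$, with
\begin{equation}\label{e:g}
\beta a_i+\eta<B(0,p',g_i(p'))<\beta a_i+2\eta\quad\text{for }|p'|\le L.
\end{equation}
Put $\Lambda_i=1+\|Dg_i\|^2$ and
\[
\zeta_i(\xi)=\tfrac12|\xi'|^2+g_i(\xi')\xi_n+\Lambda_i\xi_n^2.
\]
If $q=D\zeta_i(\xi)$, then $q'=\xi'+\xi_nDg_i(\xi')$ and $q_n=g_i(\xi')+2\Lambda_i\xi_n$. Since $|g_i(q')-g_i(\xi')|\le\|Dg_i\|^2|\xi_n|$,
\begin{equation}\label{e:sign}
q_n-g_i(q')\ \text{ has the same sign as }\xi_n.
\end{equation}

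Let $(x^1,\dots,x^k,y)$ maximize over $Q^{k+1}$ the function
\[
\sum\mu_i\Big\{w_i(x^i)-\ep\,\zeta_i\Big(\frac{x^i-y}\ep\Big)\Big\}-z(y)-|y|^2,
\]
and put $\xi^i=(x^i-y)/\ep$. Comparison with $x^i=y$ gives $\zeta_i(\xi^i)\le L|\xi^i|$. As $\zeta_i(\xi)\ge\frac12|\xi|^2-\|g_i\||\xi|$, the $\xi^i$ are bounded uniformly in $\ep$. Comparison with the origin then gives $|y|^2=O(\ep)$. So all the points tend to $0$ as $\ep\to0$, and for small $\ep$,
\[
p^i:=D\zeta_i(\xi^i)\in D^+w_i(x^i),\qquad p:=\sum\mu_ip^i-2y\in D^-z(y).
\]
In particular $|(p^i)'|\le L$.

If $x^i\in\bO$, then $\xi^i_n\ge0$. By \eqref{e:sign}, (H2) and \eqref{e:g}, $B(x^i,p^i)>\beta(a_i+\eta)$ for small $\ep$, so the subsolution inequality must hold for $H$. If $y\in\bO$, then $\xi_n^i\le0$ for every $i$, and \eqref{e:sign} and \eqref{e:g} bound $B(0,p^i)$ from above. Fixing a small $\ep$, we have shown that
\begin{equation}\label{e:split}
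H(x^i,p^i)\le a_i+\eta,\qquad\text{and}\qquad B(0,p^i)\le\beta a_i+2\eta\ \text{ if }y\in\bO.
\end{equation}
By (H1), the $p^i$ and $p$ are bounded independently of $\eta$ and $z$. So far we have not used that $z$ is a supersolution.

\emph{Step 2: the supersolution inequality.} Put $b'=b-\eta$. We claim that either $H(y,p)\ge b'$, or $y\in\bO$ and
\begin{equation}\label{e:down}
H(y,p-se_n)\ge b',\qquad B(y,p-se_n)\ge\beta b'\qquad\text{for some }s\ge0.
\end{equation}
Suppose that $H(y,p)<b'$. Then $y\in\bO$ and $B(y,p)\ge\beta b'$. If \eqref{e:down} fails, (H2) and continuity give $s_1>0$ with
\[
B(y,p-s_1e_n)<\beta b',\qquad H(y,p-se_n)<b'\ \text{ for }0\le s\le s_1.
\]
Choose $\phi\in C^1$ such that $D\phi(y)=p$ and $z-\phi$ has a strict local minimum at $y$. As $\delta\downarrow0$, the function $z-\phi+s_1\delta e^{x_n/\delta}$ has local minimum points $y_\delta\to y$. There $D\phi(y_\delta)-se_n\in D^-z(y_\delta)$ for some $s\in(0,s_1]$, and $s=s_1$ if $y_\delta\in\bO$. For small $\delta$ this contradicts the supersolution property, and the claim follows.

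Now let $\eta\to0$ along a sequence on which the same alternative holds. The numbers $s$ in \eqref{e:down} stay bounded by (H2). Passing to the limit in \eqref{e:split} and in the claim gives (a) or (b).

\emph{Step 3: the last assertions.} Let $k=1$ and suppose $b>a_1$. Then (a) is impossible. In (b) we must have $s>0$, and hence $B(0,p-se_n)<\beta a_1\le\beta b$, a contradiction.

Finally, let $w$ have level at most $a$ at $0$. Apply Step 1 with $k=1$ and $z=w+\Lambda|x_n|$, or with $z=w$ at an interior point. The first part of \eqref{e:split} gives $Z_a(0)\ne\emptyset$ as $\eta\to0$. In the boundary case, $y\in\Om$ would imply $|p|\ge\Lambda-L$, which is impossible for large $\Lambda$. So $y\in\bO$, and \eqref{e:split} gives $Z_a^\pl(0)\ne\emptyset$. \qed

\subsection{Comparison, existence and the additive eigenvalue}

\begin{proof}[Proof of Proposition \ref{p:basic}]
(i) Suppose that the maximum over $\ol O$ is not attained on the boundary. For a small fixed $\delta>0$, maximize
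\[
u(x,s)-z(x,t)+\chi(s)-(s-t)^2/\ep
\]
over $(x,s)\in\ol O$ and $|t-s|\le\delta$. For small $\ep$ the maximum point satisfies $(x,s)\in O$ and $|t-s|<\delta$. Lemma \ref{l:two}, whose proof uses only Lemmas \ref{l:contact} and \ref{l:freeze}, gives $\chi'(s)\ge0$ for $\Phi_1=\Phi_2=\mathrm{id}$. This is a contradiction.

For the monotonicity, take $\chi=-\delta/(T-t)$ and $O=\cO\times(t_1,T')$ with $T'<T$ close to $T$, and let $\delta\to0$. Uniqueness in (ii) and (iii) follows.

(ii), (iii) Suppose that $H$ and $B$ are Lipschitz continuous in $p$, uniformly in $x$, and that $B(x,p+s\nu)-B(x,p)\ge\vartheta s$ for $s\ge0$ and some $\vartheta>0$. Then the existence of Lipschitz solutions of (P) for Lipschitz data, and of a solution of some (E$_c$), is the content of \cite[Theorems 1.2 and 1.3]{BIM}, whose proofs use no convexity. In general, set
\[
H_j(x,p)=\inf_q\{H(x,q)+j|p-q|\},
\]
\[
B_j(x,p)=\inf_q\{[B(x,q)]_j+j|p-q|\}+j^{-1}p\cdot\nu .
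\]
These functions satisfy the additional hypotheses and converge locally uniformly to $H$ and $B$. Moreover $H_j\ge H_1\ge\min H$, and $H_1$ is coercive.

Let $u_0\in C^1(\cO)$, and choose $s_0>0$ with $B(x,Du_0-s_0\nu)\le-1$ on $\bO$. For large $j$ we have $B_j(x,Du_0-s\nu)\le0$ for all $s\ge s_0$. Hence there is $M$, independent of large $j$, such that $u_0-Mt$ is a subsolution and $u_0+Mt$ is a supersolution of the $j$-th problem. By (i), its solution satisfies $|u^j_t|\le M$, and its eigenvalue satisfies $|c_j|\le M$. By coercivity and (H0), the $u^j$ and the corresponding ergodic solutions are equi-Lipschitz. The Arzel\`a-Ascoli theorem and stability give (iii), and (ii) for $C^1$ data. Continuous data follow by approximation and (i).
\end{proof}

\end{document}
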